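# A short proof of the non-degeneracy of bubbling solutions of the mean field equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bartolucci, Jevnikar, Lee and Yang proved that bubbling solutions of the mean field equation are non-degenerate, under non-degeneracy conditions on the blow-up points. They deduced that Onsager's entropy is strictly convex at high energy on convex domains of second kind. We give short proofs of both theorems. The known proofs of non-degeneracy rest on sharp higher-order expansions of the solutions. Ours uses one exact identity, which bounds the local masses and first moments of a perturbation by its second moments. Only the leading profile of the solutions is needed, and the same identity yields it.

## 1. Introduction

### The theorems

Let $\Omega\subset\mathbb R^2$ be a smooth bounded domain, with Dirichlet Green function
$$G(x,y)=-\tfrac1{2\pi}\log|x-y|+R(x,y).$$
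Write $G\nu=\int G(\cdot,y)\,d\nu(y)$, and identify integrable functions with measures. Let $h=\hat h\exp(-4\pi\sum_i\alpha_iG(\cdot,p_i))$, where $\hat h$ is smooth and positive on $\overline\Omega$, the $p_i\in\Omega$ are finitely many distinct points, and $\alpha_i>-1$. Thus $h\in L^p(\Omega)$ for some $p>1$. The mean field equation is
$$-\Delta u=\lambda\frac{he^u}{\int_\Omega he^u}\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega.\tag{1}$$
For $\lambda>0$ put
$$\varepsilon^2=\frac{\lambda}{\int_\Omega he^u},\qquad \rho=\varepsilon^2he^u,\qquad\text{so that}\quad u=G\rho,\quad \lambda=\int_\Omega\rho .$$
We call $\rho$ the density of $u$. The linearized problem is
$$-\Delta\phi=\rho\Big(\phi-\frac1\lambda\int_\Omega\rho\phi\Big)\ \text{ in }\Omega,\qquad\phi=0\ \text{ on }\partial\Omega.\tag{2}$$
Solutions of (1) and (2) are continuous on $\overline\Omega$ and smooth away from the $p_i$.

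Let $\mathbf q=(q_1,\dots,q_m)$ consist of distinct points of $\Omega\setminus\{p_i\}$. A sequence of solutions $(\lambda_n,u_n)$ *bubbles at* $\mathbf q$ if
$$\rho_n\rightharpoonup\mu:=8\pi\sum_j\delta_{q_j}.$$
We test against $C(\overline\Omega)$, so $\lambda_n\to8\pi m$, as in [BJLY1, Remark 1.7].

Testing against $C_c(\Omega)$ gives the same notion. Indeed, by the standard moving plane argument [GNN, MW], solutions increase along the inner normals for a distance depending only on $\Omega$ and $h$. So the mass in a thin boundary strip is at most a constant times the mass in the adjacent interior strip.

The $m$-vortex Hamiltonian is
$$f(x_1,\dots,x_m)=\sum_j\big(\log h(x_j)+4\pi R(x_j,x_j)\big)+4\pi\sum_j\sum_{l\ne j}G(x_l,x_j).$$
Set
$$F_j=\log h+8\pi R(\cdot,q_j)+8\pi\sum_{l\ne j}G(\cdot,q_l),\qquad H_j=e^{F_j(q_j)},\qquad\rho_0=he^{G\mu}.$$
Then $\rho_0=e^{F_j}|x-q_j|^{-4}$ and $\Delta F_j=\Delta\log h$ near $q_j$. Also $\nabla_{x_j}f(\mathbf q)=\nabla F_j(q_j)$. If $\mathbf q$ is a critical point of $f$, the mean of $e^{F_j}$ over $\partial B(q_j,s)$ is therefore
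$$H_j\big(1+\tfrac14s^2\Delta\log h(q_j)\big)+O(s^3).\tag{3}$$
Put $s_j=s\sqrt{8H_j}$ and $\Omega_s=\Omega\setminus\bigcup_jB(q_j,s_j)$, and define
$$\ell=\sum_jH_j\,\Delta\log h(q_j),\qquad D=\lim_{s\to0}\Big(\int_{\Omega_s}\rho_0-\sum_j\frac{\pi H_j}{s_j^2}-\frac\pi2\ell\log\frac1s\Big).$$
The limit exists by (3). Here $\ell$ is the quantity $\ell(\mathbf q)$ of [BJLY1]. When $\ell=0$, $D$ is their $D(\mathbf q)$.

**Theorem A** ([BJLY1, Theorem 1.8]). *Let $u_n$ bubble at a non-degenerate critical point $\mathbf q$ of $f$. Suppose that $\ell\ne0$, or that $\ell=0$ and $D\ne0$. Then for all large $n$, problem (2) has only the solution $\phi=0$.*

For the application take $h=1$. Onsager's entropy at energy $E>0$ is
$$S(E)=\sup\Big\{-\int_\Omega\omega\log\omega\ :\ \omega\ge0,\ \int_\Omega\omega=1,\ \frac12\int_\Omega\omega\,G\omega=E\Big\}.$$
The domain is *of second kind* if (1) has a solution with $\lambda=8\pi$. In that case $E_{8\pi}<\infty$ denotes the energy of $\omega=\rho/8\pi$ for this solution, which is unique [CCL, BL].

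**Theorem B** ([BJLY1, Theorem 1.4]). *Let $\Omega$ be convex and of second kind. There is $E_*>E_{8\pi}$ such that $S$ is smooth and strictly convex on $[E_*,\infty)$. There $S'(E)=-\lambda(E)$, where the Lagrange multiplier $\lambda(E)$ is smooth, strictly decreasing, and tends to $8\pi$ as $E\to\infty$.*

### Previous proofs

The proof of Theorem A in [BJLY1] follows the method of Lin and Yan [LY]. It starts from the sharp estimates of Chen and Lin [CLin], which build on Li's estimate [Li], and from refinements in [BJLY2]. It then analyses the neck regions and expands the terms of two families of local Pohozaev identities. The proof of Theorem B there also uses the local uniqueness theorem of [BJLY2], together with existence and non-degeneracy theorems for the Gel'fand problem $-\Delta u=\varepsilon^2e^u$.

Bartolucci, Yang and Zhang [BYZ] extended Theorem A to blow-up at non-quantized singular points, using finer expansions. Wu and Zou [WZ] recently simplified the proof of the companion uniqueness theorem. Their argument uses a fourth-order expansion of the bubble. I know of no earlier proof of Theorem A that avoids sharp expansions.

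### What is new

Theorems A and B are not new, but the proof is. Theorem A will follow at once from this formula.

**Theorem C.** *Let $u_n$ bubble at a non-degenerate critical point of $f$. Let $\zeta_n\not\equiv0$ solve $-\Delta\zeta_n=\rho_n\zeta_n$ in $\Omega$, with constant boundary value $c_n$. Then $c_n\neq0$ for large $n$, and*
$$\int_\Omega\rho_n\zeta_n=c_n\varepsilon_n^2\big(\Lambda(\varepsilon_n^2)+o(1)\big),\qquad\Lambda(t):=\frac\pi4\ell\Big(\log\frac{64}t-3\Big)+D.$$

The new step is Lemma 2. Translations and dilations near the $q_j$ give $3m$ functions that are exactly orthogonal to $\rho\zeta$. Non-degeneracy of $f$ says that their 1-jets at the $q_j$ span $\mathbb R^{3m}$. Hence every test function can be replaced by one vanishing to second order at the $q_j$, and for such functions crude bounds on $\rho$ suffice. The same lemma gives the profile of $\rho$ and local uniqueness.

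Apart from standard linear elliptic theory, the proof of Theorems A and C uses only three classical facts.

- **(F1)** [BM, Theorem 1] For $0\neq g\in L^1(\Omega)$, $\int_\Omega\exp\big(2\pi|Gg|/\|g\|_{L^1}\big)\le C(\Omega)$.
- **(F2)** [CLi] Every positive integrable solution of $-\Delta\log P=P$ on $\mathbb R^2$ is a translate of some $P_a(z)=8a^2(a^2+|z|^2)^{-2}$, $a>0$. It has mass $8\pi$.
- **(F3)** [BP, Proposition 1] The bounded solutions of $-\Delta Z=P_aZ$ on $\mathbb R^2$ are spanned by $Z_a=\frac{|z|^2-a^2}{|z|^2+a^2}$ and $\frac{z_i}{|z|^2+a^2}$, $i=1,2$.

Several ideas are borrowed. Symmetrizing the Green kernel is the device of Delort [De] and Schochet [Sc] for the Euler equations. Ohtsuka and Suzuki [OS] used it to locate blow-up points of mean field equations. Step 2 of Lemma 4 is the usual Green's formula argument, as in [BCLT]. Normalizing $\zeta$ in $L^\infty$ and rescaling it follows [LY, BJLY1]. The energy computation in Section 5 follows [BJLY1]. All of these steps are proved below.

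## 2. The identity and the moment lemma

From now on $\mathbf q$ is a non-degenerate critical point of $f$. Fix $r>0$ such that the closed discs $\overline B(q_j,3r)$ are disjoint and lie in $\Omega\setminus\{p_i\}$. Put
$$B_j=\overline B(q_j,r),\qquad U=\bigcup_jB_j,\qquad d(x)=\min_j|x-q_j|.$$
Let $\langle\nu,\varphi\rangle$ denote the integral of $\varphi$ against a finite signed measure $\nu$ on $\Omega$. For bounded Borel functions $\varphi$ whose restriction to $U$ is $C^2$, set
$$\|\varphi\|=\sup_\Omega|\varphi|+\|\varphi\|_{C^2(U)},\qquad\|\nu\|_*=\sup_{\|\varphi\|\le1}|\langle\nu,\varphi\rangle|.$$
The test functions $1_{B_j}$ and $(x-q_j)1_{B_j}$ show that $\|\nu\|_*$ controls the mass and the first moments of $\nu$ in $B_j$.

For $\nu\ge0$ we have $\|\nu-\mu\|_*\le\sum_j|\nu(B_j)-8\pi|+C\langle\nu,d\rangle$. Also, smooth functions are dense in $C(\overline\Omega)$. So for positive measures, $\nu_n\rightharpoonup\mu$ is equivalent to $\|\nu_n-\mu\|_*\to0$.

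Fix $\chi_j\in C_c^\infty(B(q_j,3r))$ equal to $1$ on $B(q_j,2r)$. Let $\mathcal X$ be the $3m$-dimensional space of vector fields
$$X=\sum_j\chi_j\,\big(v_j+b_j(x-q_j)\big),\qquad v_j\in\mathbb R^2,\ b_j\in\mathbb R,$$
with any norm $|X|$. Define the symmetric kernel
$$K_X(x,y)=X(x)\cdot\nabla_xG(x,y)+X(y)\cdot\nabla_yG(x,y).$$
The logarithm in $G$ contributes
$$-\frac{(X(x)-X(y))\cdot(x-y)}{2\pi|x-y|^2}.$$
This term is bounded. On $B(q_j,2r)^2$ it equals the constant $-b_j/2\pi$, and we give it the same value on the diagonal there. On the rest of the diagonal we set it to $0$. Thus $K_X$ is bounded on $\Omega\times\Omega$, and smooth on $U\times\overline\Omega$ and on $\overline\Omega\times U$. Consequently the functions
$$W_X[\nu](x)=\operatorname{div}X(x)+X(x)\cdot\nabla\log h(x)+\langle\nu,K_X(x,\cdot)\rangle$$
satisfy
$$\|W_X[\nu]-W_X[\nu']\|\le C|X|\,\|\nu-\nu'\|_*.\tag{4}$$

**Lemma 1.** *Let $X\in\mathcal X$ and let $\rho$ be the density of a solution of (1).*

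*(a) If $\zeta\in C(\overline\Omega)$ and $\zeta=c+G(\rho\zeta)$ with $c$ constant, then $\langle\rho\zeta,W_X[\rho]\rangle=0$.*

*(b) If $\rho'$ is the density of another solution, then $\langle\rho-\rho',W_X[\frac{\rho+\rho'}2]\rangle=0$. If some sequence bubbles at $\mathbf q$, this also holds for $\rho'=\mu$.*

*Proof.* On the support of $X$ we have $\nabla\rho=\rho(\nabla\log h+\nabla G\rho)$. With $\sigma=\rho\zeta$,
$$0=\int\operatorname{div}(\rho\zeta X)=\int\sigma(\operatorname{div}X+X\cdot\nabla\log h)+\int\sigma\,X\cdot\nabla G\rho+\int\rho\,X\cdot\nabla G\sigma.$$
By Fubini's theorem the last two terms add up to $\iint K_X(x,y)\sigma(x)\rho(y)$. This proves (a).

In the same way,
$$0=\int\operatorname{div}(\rho X)=\int\rho(\operatorname{div}X+X\cdot\nabla\log h)+\frac12\iint K_X(x,y)\rho(x)\rho(y).\tag{5}$$
Subtracting the same identity for $\rho'$ and using the symmetry of $K_X$ gives (b). For the last claim, let $\rho'$ run along the bubbling sequence and use (4). ∎

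**Lemma 2 (moment lemma).** *There are $\eta_0,C>0$ with the following property. Suppose $\|\nu-\mu\|_*\le\eta_0$, and $\sigma$ is a finite signed measure with $\langle\sigma,W_X[\nu]\rangle=0$ for all $X\in\mathcal X$. Then*
$$\|\sigma\|_*\le C\langle|\sigma|,d^2\rangle.$$

*Proof.* Let $J\varphi=(\varphi(q_j),\nabla\varphi(q_j))_{j\le m}\in\mathbb R^{3m}$. For $x\in B_j$ the definitions give
$$W_X[\mu](x)=-2b_j+X(x)\cdot\nabla F_j(x)+8\pi v_j\cdot\nabla_yR(x,q_j)+8\pi\sum_{l\ne j}v_l\cdot\nabla_yG(x,q_l).\tag{6}$$
Since $\nabla F_j(q_j)=0$, the gradient of (6) at $q_j$ is the $j$-th block of $D^2f(\mathbf q)v$, where $v=(v_1,\dots,v_m)$. If $v=0$, the value of (6) at $q_j$ is $-2b_j$. So $X\mapsto JW_X[\mu]$ is injective, and hence is an isomorphism $\mathcal X\to\mathbb R^{3m}$. By (4), for small $\eta_0$ the map $X\mapsto JW_X[\nu]$ is also invertible, with uniformly bounded inverse.

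Given $\|\varphi\|\le1$, choose $X$ with $JW_X[\nu]=J\varphi$. Then $\|W_X[\nu]\|\le C$, and Taylor's formula gives $|\varphi-W_X[\nu]|\le Cd^2$ on $\Omega$. Therefore
$$|\langle\sigma,\varphi\rangle|=|\langle\sigma,\varphi-W_X[\nu]\rangle|\le C\langle|\sigma|,d^2\rangle.\qquad∎$$

## 3. The profile of a bubbling sequence

**Lemma 3.** *Let $0<\varepsilon\le\frac12$ and $|g|\le h\varepsilon^2(\varepsilon+d)^{-4}$. Then $\langle|g|,d^2\rangle\le C\varepsilon^2|\log\varepsilon|$, and*
$$\Big|Gg-\sum_j\Big(\int_{B_j}g\Big)G(\cdot,q_j)\Big|\le C\sqrt{\varepsilon/d}\quad\text{on }\Omega\setminus\{q_1,\dots,q_m\}.$$

*Proof.* The first bound is a direct integration. For the second, the part of $g$ outside $U$ contributes $O(\varepsilon^2)$, because $h\in L^p$. For $y\in B_j$, the inequality $|\log(s/t)|\le|s-t|/\sqrt{st}$ and the smoothness of $R$ give
$$|G(x,y)-G(x,q_j)|\le\frac{C|y-q_j|}{\sqrt{|x-y|\,|x-q_j|}}.$$
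Put $x=q_j+\varepsilon z$ and $y=q_j+\varepsilon w$. The disc $B_j$ contributes at most
$$C|z|^{-1/2}\int_{\mathbb R^2}|z-w|^{-1/2}(1+|w|)^{-3}\,dw\le C|z|^{-1/2}.\qquad∎$$

Since $G(\cdot,q_j)\le Cd^{-1/2}$, the second bound remains true if the coefficients $\int_{B_j}g$ are changed by $O(\varepsilon)$.

We now drop the index $n$. Estimates are for large $n$, with constants independent of $n$. The symbol $\asymp$ means that the ratio is bounded above and below by positive constants.

**Lemma 4.** *Along a sequence bubbling at $\mathbf q$ we have $\varepsilon\to0$, and:*

1. $\rho\le Ch\varepsilon^2(\varepsilon+d)^{-4}$;
2. $\|\rho-\mu\|_*\le C\varepsilon^2|\log\varepsilon|$;
3. $|u-G\mu|\le C\sqrt{\varepsilon/d}$;
4. $\varepsilon^2\rho(q_j+\varepsilon z)\to P_{a_j}(z)$ *locally uniformly, where* $8a_j^2=H_j$.

*Proof.* It suffices to prove this along a subsequence of any given subsequence.

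*Step 1: away from the $q_j$.* Since $u\ge0$, we have $\varepsilon^2\int_{\Omega\setminus U}h\le\int_{\Omega\setminus U}\rho\to0$. So $\varepsilon\to0$.

Fix $s\in(0,r]$. The function $G(\rho1_{\{d<s/4\}})$ is bounded on $\{d\ge s/2\}$. The mass of $\rho1_{\{d\ge s/4\}}$ tends to $0$, so by (F1) the exponential of its potential is bounded in every $L^k$, $k<\infty$. Hence $\rho$ is bounded in $L^{(1+p)/2}(\{d\ge s/2\})$. It follows that $u=G\rho$ is bounded on $\{d\ge s\}$, and so $\rho\asymp\varepsilon^2h$ there.

*Step 2: near $q_j$.* Let $M_j=\int_{B_j}\rho$, so $M_j\to8\pi$. Write $\max_{B_j}\rho=\rho(x_j)=\tau_j^{-2}$. Then $\tau_j\to0$, and $x_j\to q_j$ by Step 1. Put
$$P(z)=\tau_j^2(\rho1_{B_j})(x_j+\tau_jz).$$
Then $P\le P(0)=1$ and $\int P=M_j$. On the rescaled disc, $-\Delta\log P=P+O(\tau_j^2)$. By Harnack's inequality and elliptic estimates, a subsequence converges locally uniformly to one of the functions in (F2). That function has mass $8\pi=\lim M_j$. So there is a fixed $L\ge1$ with
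$$\int_{|w|<L}P-\int_{|w|>L}P\ge7\pi.$$

For $z$ in the rescaled disc, $u=G\rho$ and Step 1 give
$$\log P(z)=\frac1{2\pi}\int\log\frac{|w|}{|z-w|}\,P(w)\,dw+O(1).\tag{7}$$
Let $k_z(w)=\log(1+|z-w|^{-1})$. Since $P\le1$ and $\int P\le C$, we have $\int k_zP\le C$. Suppose $|z|\ge2L$. The logarithm in the integral is at most $\log(2L)-\log|z|$ for $|w|<L$, and at most $\log|z|+k_z(w)$ for every $w$. Hence
$$P(z)\le C(1+|z|)^{-7/2}.\tag{8}$$
Next,
$$\Big|\log\frac{|z-w|}{1+|z|}\Big|\le\log(1+|w|)+k_z(w).$$
Inserting this and (8) into (7) gives the first relation in
$$P(z)\asymp(1+|z|)^{-M_j/2\pi},\qquad\tau_j^2\varepsilon^2\asymp\tau_j^{M_j/2\pi}.\tag{9}$$
The second is the first one evaluated on $\partial B_j$, where $\rho\asymp\varepsilon^2$. In particular $\tau_j=\varepsilon^{1+o(1)}$ for every $j$.

*Step 3: centres and masses.* Let $\tau=\max_j\tau_j$ and $\xi=\max_j|x_j-q_j|$. By (8), $\int_{B_j}|x-x_j|\rho\le C\tau$. Since also $\varepsilon^2\le\tau$, we get $\langle\rho,d^2\rangle\le C(\xi^2+\tau)$. Lemma 1(b) with $\rho'=\mu$ and Lemma 2 give
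$$\|\rho-\mu\|_*\le C\langle\rho,d^2\rangle\le C(\xi^2+\tau).\tag{10}$$
Testing with $(x-q_j)1_{B_j}$ yields $\xi\le C(\xi^2+\tau)$. As $\xi\to0$, this means $\xi\le C\tau$. Testing with $1_{B_j}$ then yields $|M_j-8\pi|\le C\tau$.

Since $\tau|\log\tau_j|\to0$, we may replace $M_j$ by $8\pi$ in (9). Thus $\tau_j\asymp\varepsilon$ and $\xi\le C\varepsilon$, and item 1 follows from (9) and Step 1. Items 2 and 3 now follow from Lemma 3 and the first inequality in (10).

*Step 4: the limit.* By Steps 2 and 3, along a subsequence $\varepsilon^2\rho(q_j+\varepsilon z)\to P_a(z-z_0)$ locally uniformly, for some $a$ and $z_0$. By dominated convergence and items 1 and 2,
$$8\pi z_0=\lim\varepsilon^{-1}\int_{B_j}(x-q_j)\rho=0.$$
Finally, $\rho=\varepsilon^2\rho_0e^{u-G\mu}$. So item 3 gives $P_a(z)=H_j|z|^{-4}e^{O(|z|^{-1/2})}$. Letting $|z|\to\infty$ gives $8a^2=H_j$. ∎

## 4. Proof of Theorems A and C

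In this section the next lemma is used with $V=\nu=\rho$. The general form will give uniqueness in Section 5.

**Lemma 5.** *Consider sequences with $\varepsilon\to0$ and $\|\nu-\mu\|_*\to0$. Let $V\ge0$ satisfy items 1 and 4 of Lemma 4 in place of $\rho$. Let $\zeta\in C(\overline\Omega)$ and $\sigma=V\zeta$ satisfy*
$$\zeta=c+G\sigma,\qquad\max|\zeta|=1,\qquad\langle\sigma,W_X[\nu]\rangle=0\quad\text{for all }X\in\mathcal X,$$
*with constants $c\ge0$. Then*
$$\|\sigma\|_*\le C\varepsilon^2|\log\varepsilon|,\qquad|\zeta-c|\le C\sqrt{\varepsilon/d}.\tag{11}$$
*Moreover $c\to1$, and $\zeta(q_j+\varepsilon z)\to Z_{a_j}(z)$ locally uniformly.*

*Proof.* Lemmas 2 and 3 give (11). Along a subsequence, $c\to c_0\in[0,1]$ and $\zeta(q_j+\varepsilon z)$ converges locally uniformly to a bounded solution $Z$ of $-\Delta Z=P_{a_j}Z$. By (11), $Z\to c_0$ at infinity. By (11) and dominated convergence,
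$$\int_{\mathbb R^2}z\,P_{a_j}Z\,dz=\lim\varepsilon^{-1}\int_{B_j}(x-q_j)\sigma=0.$$
So $Z=c_0Z_{a_j}$ by (F3), and in particular $|Z|\le c_0$. Use this on $\{d\le L\varepsilon\}$ and (11) on $\{d\ge L\varepsilon\}$. We get
$$1=\max|\zeta|\le c_0+CL^{-1/2}+o(1)$$
for every $L$. Hence $c_0=1$, and the limits do not depend on the subsequence. ∎

**Proof of Theorem C.** Normalize so that $\max|\zeta|=1$ and $c\ge0$, and put $\sigma=\rho\zeta$. By Lemmas 1(a) and 4, Lemma 5 applies. So $c\to1$.

Let $X_0=\sum_j\chi_j\,(x-q_j)$ and $\Psi=1+\frac12W_{X_0}[\mu]$. By Lemma 1(a), (4), (11) and Lemma 4,
$$\Big|\langle\sigma,\Psi\rangle-\int_\Omega\sigma\Big|=\tfrac12\big|\langle\sigma,W_{X_0}[\mu]-W_{X_0}[\rho]\rangle\big|\le C\|\sigma\|_*\|\rho-\mu\|_*=o(\varepsilon^2).$$
Since $X_0$ vanishes at every $q_l$, we have $W_{X_0}[\mu]=\operatorname{div}X_0+X_0\cdot\nabla\log\rho_0$ away from these points. Thus
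$$\rho_0\Psi=\rho_0+\tfrac12\operatorname{div}(\rho_0X_0),\qquad\Psi=\tfrac12(x-q_j)\cdot\nabla F_j\ \text{ on }B_j.$$
In particular $|\Psi|\le Cd^2$. Write $\varepsilon^{-2}\langle\sigma,\Psi\rangle=cI_1+I_2$, where
$$I_1=\int_{\Omega_\varepsilon}\rho_0\Psi,\qquad I_2=\int_\Omega\big(\varepsilon^{-2}\sigma-c\rho_01_{\Omega_\varepsilon}\big)\Psi.$$

The discs removed in $\Omega_\varepsilon$ have radii $\varepsilon_j=\varepsilon\sqrt{8H_j}=8a_j\varepsilon$. By the divergence theorem and (3),
$$I_1=\int_{\Omega_\varepsilon}\rho_0-\sum_j\frac{\pi H_j}{\varepsilon_j^2}-\frac\pi4\ell+o(1)=\frac\pi2\ell\log\frac1\varepsilon+D-\frac\pi4\ell+o(1).$$

On $\Omega_\varepsilon$, item 3 of Lemma 4 and (11) give
$$|\varepsilon^{-2}\sigma-c\rho_0|=\rho_0\,|e^{u-G\mu}\zeta-c|\le C\rho_0\sqrt{\varepsilon/d}.$$
So $\Omega\setminus U$ contributes $O(\sqrt\varepsilon)$ to $I_2$. In $B_j$ substitute $x=q_j+\varepsilon z$. By the last estimate and item 1 of Lemma 4, the new integrand is bounded by $C(1+|z|)^{-5/2}$. By dominated convergence, the contribution of $B_j$ tends to
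$$\int_{\mathbb R^2}\Big(P_{a_j}Z_{a_j}-\frac{H_j}{|z|^4}1_{\{|z|>8a_j\}}\Big)\,\frac12D^2F_j(q_j)[z,z]\,dz.$$
Average over angles and put $|z|^2=a_j^2s$. The integral becomes
$$\frac\pi4H_j\Delta\log h(q_j)\int_0^\infty\Big(\frac{s(s-1)}{(1+s)^3}-\frac{1_{\{s>64\}}}s\Big)ds=\frac\pi4H_j\Delta\log h(q_j)\,(\log64-2).$$
Here we used $\frac{s(s-1)}{(1+s)^3}=\frac1{1+s}-\frac3{(1+s)^2}+\frac2{(1+s)^3}$.

Hence $I_2\to\frac\pi4\ell(\log64-2)$. Since $c\to1$, we conclude that $cI_1+I_2=c(\Lambda(\varepsilon^2)+o(1))$. ∎

**Proof of Theorem A.** Suppose that (2) has a solution $\phi\not\equiv0$ along a subsequence. Put $\zeta=\phi-\lambda^{-1}\int\rho\phi$. Then $\zeta\not\equiv0$, since $\phi$ is not constant. Also $-\Delta\zeta=\rho\zeta$, $\zeta$ is constant on $\partial\Omega$, and $\int\rho\zeta=0$. Theorem C gives $\Lambda(\varepsilon^2)\to0$. This forces $\ell=D=0$, contrary to the hypothesis. ∎

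## 5. The bubbling branch and the entropy

Write $t=\varepsilon^2$, so that (1) becomes the Gel'fand problem $u=G(the^u)$. Non-degeneracy for this problem was studied in [GG, GOS], and local uniqueness in [BJLY3]. Here both follow from Lemma 5.

**Proposition 6.** *Suppose that some sequence bubbles at $\mathbf q$. Then there is a smooth curve $(0,t_*)\ni t\mapsto u_t\in C(\overline\Omega)$ of solutions of $u=G(the^u)$ that contains all but finitely many terms of every sequence bubbling at $\mathbf q$. With $\rho_t=the^{u_t}$ and $\lambda_t=\int\rho_t$,*
$$\lambda_t\to8\pi m,\qquad\frac{d\lambda_t}{dt}=\Lambda(t)+o(1)\qquad\text{as }t\to0.$$

*Proof.* Let $\Sigma_\eta$ be the set of solutions $(t,u)$ with $t>0$ and $\|the^u-\mu\|_*<\eta$. We claim that for small $\eta$ the following hold on $\Sigma_\eta$.

- (a) $\|\rho-\mu\|_*\le\sqrt t$ and $\rho\le h/t^2$.
- (b) The equation $\zeta=G(\rho\zeta)$ has only the zero solution in $C(\overline\Omega)$.
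- (c) Two elements with the same $t$ coincide.

Counterexamples with $\eta\to0$ would form bubbling sequences. For (a) this contradicts Lemma 4, and for (b) it contradicts Theorem C. For (c), let $u\ne u'$ bubble with the same $t$, and put
$$\zeta=\frac{u-u'}{\max|u-u'|},\qquad V=\int_0^1the^{\theta u+(1-\theta)u'}d\theta,\qquad\nu=\frac{\rho+\rho'}2.$$
Then $V$ lies between $\rho$ and $\rho'$, so it satisfies items 1 and 4 of Lemma 4. Also $V\zeta=(\rho-\rho')/\max|u-u'|$. By Lemma 1(b), Lemma 5 applies with $c=0$. This contradicts its conclusion $c\to1$, and the claim is proved.

Fix such an $\eta$ and put $t_*=\eta^2$. Let $T$ be the set of $t\in(0,t_*)$ that occur in $\Sigma_\eta$. Every bubbling sequence eventually lies in $\Sigma_\eta$ with $t<t_*$, so $T$ is nonempty.

The operator $\zeta\mapsto G(\rho\zeta)$ is compact on $C(\overline\Omega)$. By (b), (c) and the implicit function theorem, $T$ is open and $u_t$ is smooth on $T$. If $t_k\in T$ and $t_k\to t\in(0,t_*)$, then $\rho_{t_k}$ is bounded in $L^p$ by (a). A subsequence of $u_{t_k}$ then converges uniformly to a solution with $\|\rho-\mu\|_*\le\sqrt t<\eta$. So $T$ is relatively closed, and $T=(0,t_*)$.

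By (a), $\rho_t\rightharpoonup\mu$ as $t\to0$. The function $\zeta=1+t\partial_tu_t$ satisfies $\zeta=1+G(\rho_t\zeta)$, and $t\,d\lambda_t/dt=\int\rho_t\zeta$. Theorem C with $c=1$ completes the proof. ∎

Under the hypotheses of Theorem A, $\lambda_t$ is strictly monotone for small $t$. So two sequences bubbling at $\mathbf q$ with the same $\lambda_n$ eventually coincide. This recovers the local uniqueness theorem of [BJLY2] for the Dirichlet problem. Integrating in $t$ also recovers the expansion
$$\lambda_t=8\pi m+t\Big(\frac\pi4\ell\Big(\log\frac{64}t-2\Big)+D+o(1)\Big).$$

Now let $h=1$ and $m=1$, so that $f=4\pi\gamma$, where $\gamma(x)=R(x,x)$ is the Robin function. As in [BJLY1], three published facts connect Theorem B to bubbling.

- **(E1)** [CLMP] The supremum $S(E)$ is attained. Each maximizer satisfies $\omega=e^{\lambda G\omega}/\int e^{\lambda G\omega}$ for some multiplier $\lambda\in\mathbb R$. As $E\to\infty$, maximizers converge weakly, along subsequences, to the Dirac mass at a maximum point of $\gamma$.
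- **(E2)** [CF, Gu] On a bounded convex domain, $\gamma$ has a unique critical point. It is the maximum point and is non-degenerate.
- **(E3)** [CCL], [BL, Theorem 1.1] The domain is of second kind if and only if $D>0$ at some maximum point of $\gamma$. (The quantity used in those papers is $D/H_1$.)

**Proof of Theorem B.** By (E2) and (E3), $\gamma$ has a unique maximum point $q$, this point is non-degenerate, and $D>0$. Also $\ell=0$.

Let $\omega_n$ be maximizers with energies $E_n\to\infty$ and multipliers $\lambda_n$. By (E1), $\omega_n\rightharpoonup\delta_q$, so $\|\omega_n-\delta_q\|_*\to0$. We have $\nabla\omega_n=\lambda_n\omega_n\nabla G\omega_n$. The computation (5) therefore gives
$$0=\int\omega_n\operatorname{div}X_0+\frac{\lambda_n}2\iint K_{X_0}(x,y)\omega_n(x)\omega_n(y)=2+o(1)+\frac{\lambda_n}2\Big(-\frac1{2\pi}+o(1)\Big).$$
So $\lambda_n\to8\pi$, and $u_n=\lambda_nG\omega_n$ bubbles at $q$. Proposition 6 applies. Since the sequence was arbitrary, for each $t_0\in(0,t_*)$ every maximizer of sufficiently large energy equals $\rho_t/\lambda_t$ for some $t<t_0$, and its multiplier is $\lambda_t$.

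Let $\mathcal E$ and $\mathcal S$ be the energy and entropy of $\rho_t/\lambda_t$. Drop the index $t$, and let a dot denote $t\,d/dt$. Then
$$\lambda^2\mathcal E=\frac12\int\rho\,G\rho,\qquad\mathcal S=\log\frac\lambda t-2\lambda\mathcal E,\qquad\dot\lambda=t(D+o(1)).$$
Since $G$ is symmetric and $\dot\rho=\rho(1+\dot u)$,
$$(\lambda^2\mathcal E)^{\displaystyle\cdot}=\int\rho\dot u=\dot\lambda-\lambda.$$
The right side tends to $-8\pi$, so $\mathcal E\to+\infty$ as $t\to0$. Rearranging this identity, and then differentiating $\mathcal S$, we obtain
$$\lambda^2\dot{\mathcal E}=\dot\lambda(1-2\lambda\mathcal E)-\lambda,\qquad\dot{\mathcal S}=\frac{\dot\lambda}\lambda-1-2\dot\lambda\mathcal E-2\lambda\dot{\mathcal E}=-\lambda\dot{\mathcal E}.$$
Hence $\dot\lambda>0$ and $\dot{\mathcal E}<0$ on some interval $(0,t_0)$, which $\mathcal E$ maps diffeomorphically onto a half-line.

Take $E_*>E_{8\pi}$ large. For $E\ge E_*$ the maximizer is then unique, and corresponds to $t=\mathcal E^{-1}(E)\in(0,t_0)$. So $S$ and $\lambda(E)$ are smooth on $[E_*,\infty)$, and $\lambda(E)\to8\pi$. Finally,
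$$S'(E)=-\lambda(E),\qquad S''(E)=-\lambda'(E)=-\dot\lambda/\dot{\mathcal E}>0.\qquad∎$$
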